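\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,braket,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{A Classification of the Multi-Qudit States Generated by
Generalized Clifford Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine exactly which states are generated by Lin's
axioms for generalized Clifford algebras, for every qudit dimension $N$ and
every number $n$ of qudits. The axioms have only one model. The states obtained
from its ground state by generators, braids, projectors and ancillas are the
stabilizer states of definite total charge, subject to one pairing condition
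when $N$ is even. We characterize and count the states obtained by braiding
alone, and show that they require $\Theta(n^2\log N)$ crossings in the worst
case. Their entanglement classes are those of all weighted graph states when $N$
is odd. When $N$ is even, they are those of the graph states whose edges of odd
weight form a circle graph of an explicit type. We also settle a question of
Hutter and Loss by finding the encoded Clifford gates available in even
dimension.
\end{abstract}

\section{Introduction}

Which entangled states can be prepared from a ground state with the operations
of a generalized Clifford algebra, and at what cost? Lin \cite{Lin1} proposed two
axioms for the generators $c_i$, the projectors $E_k$ and the ground state of $n$
qudits of dimension $N$. His main theorem is that these axioms have a model. As
motivation, he asked for a classification of the entanglement produced by
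braiding the ground state, and for its dependence on $n$. The questions appear
again in \cite{Lin2}, which builds a graphical calculus on the axioms, using the
braids of Jaffe and Liu \cite{JL}.

Several partial answers are known. The braids generate a finite group
\cite{GJ,GR}. For $N=2$, the accessible states are described by pairings of
Majorana operators \cite{Bravyi,CHE}. For odd primes, Dymara, Januszkiewicz and
Przytycki proved the closely related fact that every Lagrangian subspace of
boundary Fox colorings comes from a tangle, and they noted that this fails modulo
$2$ (see \cite{Prz}). The image of the integral Burau representation, which
governs the action of braids on monomials, is known \cite{AC,BM,BPS}. Hutter and
Loss \cite{HL} showed that for odd $N$ braiding gives all Clifford gates on qudits
encoded in four generators each.\footnote{As in \cite{HL}, encoded Clifford gates
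are compared through their action on Pauli operators up to phases.} For even
$N>2$ they suspected that it gives only a proper subset, and left this open.

We strengthen Lin's existence theorem to an exact description of what every model
generates, with no restriction on $N$ or $n$. Theorem~\ref{main} gives necessary
and sufficient conditions for a state to be obtainable with all of the
operations, without projectors, or with braids alone. Theorem~\ref{count} counts
the braided states and finds the worst-case number of crossings up to an absolute
constant. Theorem~\ref{ent} answers Lin's two questions, by listing the
entanglement classes and finding the growth of their number with $n$.
Theorem~\ref{gates} determines the encoded Clifford gates for even $N$, and shows
that ancillas and postselection add none.

Two ingredients are not new. Uniqueness of the model is a form of the finite
Stone--von Neumann theorem. The transitivity in Lemma~\ref{normal}, without its
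length bound, can also be deduced from \cite{BPS}. To our knowledge, the
classification with projectors for composite $N$, the optimal length, the
classification of entanglement, and the result on gates for even $N>2$ are new.

\section{The Algebraic Framework}

Throughout, $N\ge2$, $n\ge 1$, $\Z_N=\Z/N\Z$ and $q=e^{2\pi i/N}$. We fix $\zeta$
with $\zeta^2=q$ and $\zeta^{N^2}=1$. The \textbf{generalized Clifford algebra}
has generators $c_1,\dots,c_{2n}$ and relations
\begin{equation}\label{rel}
c_i^N=1,\qquad c_ic_j=q\,c_jc_i\quad(i<j).
\end{equation}
The axioms of \cite{Lin1} are as follows.

\medskip\noindent\textbf{Axiom 1.} The $c_i$ act unitarily on $n$ qudits. There
is a product state $\Omega_n=\ket{\Omega}^{\otimes n}$ with
$c_{2k-1}\Omega_n=\zeta c_{2k}\Omega_n$ for all $k$. The projector $E_k$ of qudit
$k$ onto $\ket\Omega$ obeys $c_{2k-1}E_k=\zeta c_{2k}E_k$.

\medskip\noindent\textbf{Axiom 2.} The vectors
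$\ket a=c_2^{a_1}c_4^{a_2}\cdots c_{2n}^{a_n}\Omega_n$, $a\in\Z_N^n$, form an
orthonormal basis.

\begin{lemma}\label{unique}
Axiom 1 implies Axiom 2. If $X_k$ raises $a_k$ by one and
$Z_k\ket a=q^{a_k}\ket a$, then in every model
\[
c_{2k}=X_k\prod_{i<k}Z_i^{-1},\qquad c_{2k-1}=\zeta c_{2k}Z_k,\qquad
E_k=\frac1N\sum_{j=0}^{N-1}Z_k^j .
\]
So every model is unitarily equivalent to the one in \cite{Lin1}.
\end{lemma}
\begin{proof}
The unitary $Z_k'=\zeta^{-1}c_{2k}^{-1}c_{2k-1}$ fixes $\Omega_n$ and satisfies
$Z_k'c_{2j}=q^{\delta_{jk}}c_{2j}Z_k'$. Hence $Z'_k\ket a=q^{a_k}\ket a$. The $N^n$
unit vectors $\ket a$ are therefore orthogonal, and $Z_k'=Z_k$. This gives the
second formula, and the first follows from \eqref{rel}. The identity for $E_k$
says that $Z_kE_k=E_k$. The range of $E_k$ and the fixed space of $Z_k$ both have
dimension $N^{n-1}$, so they coincide.
\end{proof}

We work in this model from now on. Entanglement refers to the factorization
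$\ket a=\ket{a_1}\otimes\cdots\otimes\ket{a_n}$, and states are unit vectors taken
up to a phase.

\subsection{Monomials and Braids}

For $x,y\in\Z^{2n}$ put
\[
W(x)=\zeta^{-\sum_{i<j}x_ix_j}\,c_1^{x_1}\cdots c_{2n}^{x_{2n}},\qquad
\ip xy=\sum_{i<j}(x_iy_j-x_jy_i).
\]
Reordering with \eqref{rel} gives
\begin{equation}\label{weyl}
W(x)W(y)=\zeta^{\ip xy}W(x+y).
\end{equation}
Since $W(Ny)=1$, we have $W(y)^N=1$, $W(x+Ny)=\pm W(x)$ and $W(x+2Ny)=W(x)$. With
$e_i$ the standard basis, set
\[
\alpha_i=e_i-e_{i+1},\qquad u_k=\alpha_{2k-1},\qquad
v_k=e_{2k}+\sum_{j<k}u_j,\qquad z=\sum_{k=1}^nu_k .
\]
Then $\ip{\alpha_i}x=x_i+x_{i+1}$ and $\ip zx=\sum_ix_i$. The $u_k,v_k$ form a
symplectic basis, with $\ip{u_j}{v_k}=\delta_{jk}$, and $W(u_k)=Z_k$, $W(v_k)=X_k$.
The operator $W(z)=Z_1\cdots Z_n$ measures the total charge.

Let $P_m$ be the spectral projector of $W(y)$ for the eigenvalue $q^m$, and define
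\[
G_y=\sum_{m\in\Z_N}\zeta^{m^2}P_m,\qquad T_yx=x+\ip yx\,y .
\]

\begin{lemma}\label{conj}
$G_yW(x)G_y^{-1}=W(T_yx)$ for all $x,y\in\Z^{2n}$.
\end{lemma}
\begin{proof}
Let $s=\ip yx$. By \eqref{weyl}, $W(x)$ maps the range of $P_m$ to that of
$P_{m+s}$. So the left side is
\[
W(x)\sum_m\zeta^{(m+s)^2-m^2}P_m=\zeta^{s^2}W(x)W(sy)=W(x+sy).\qedhere
\]
\end{proof}

Write $b_i=G_{\alpha_i}$ and $T_i=T_{\alpha_i}$. Completing the square in
$\sum_jc_i^jc_{i+1}^{-j}=\sum_j\zeta^{-j^2}W(\alpha_i)^j$ shows that $b_i$ is, up
to a phase, the braid operator of \cite{JL,Lin2}. The map $T_i$ replaces
$(x_i,x_{i+1})$ by $(2x_i+x_{i+1},-x_i)$. Thus it fixes $z$, and modulo $2$ it
exchanges two coordinates. The $T_i$ satisfy the braid relations, and
$hT_yh^{-1}=T_{hy}$ for any symplectic $h$.

Let $V=\Z_N^{2n}$. A subgroup $L\subset V$ is \textbf{Lagrangian} if $L=L^\perp$,
or equivalently if it is isotropic of order $N^n$. It is \textbf{free} if
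$L\cong\Z_N^n$. A basis of a free $L$ stays independent modulo each prime $p\mid N$,
because $\sum a_ix_i\equiv0 \pmod p$ implies $\sum(N/p)a_ix_i=0$.

A \textbf{stabilizer state} is a joint eigenvector of the $W(x)$, $x\in L$, for a
Lagrangian $L$, which the state determines. Applying $W(y)$ multiplies the
eigenvalue of $W(x)$ by $q^{\ip xy}$, and $|V/L^\perp|=N^n$. Hence the stabilizer
states with a given Lagrangian form an orthonormal basis, which the monomials
permute transitively. The ground state has Lagrangian $L_0=\spn(u_1,\dots,u_n)$.

For even $N$, a bar denotes reduction modulo $2$. A perfect matching $M$ of
$\{1,\dots,2n\}$ defines the binary Lagrangian
\[
L_M=\{x\in\F_2^{2n}: x_i=x_j\text{ for all }\{i,j\}\in M\}.
\]
Call a Lagrangian $L$ \textbf{admissible} if $z\in L$ and, when $N$ is even,
$\bar L\subseteq L_M$ for some $M$. If $L$ is also free, then $\bar L=L_M$. Since
$\ip{e_i+e_j}x\equiv x_i+x_j\pmod2$, the inclusion says that $\frac N2(e_i+e_j)\in L$
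for each pair. So admissibility means that the state has definite total charge
and, for even $N$, is an eigenvector of $c_i^{N/2}c_j^{N/2}$ for all $\{i,j\}\in M$.

\subsection{The Generated States}

A \textbf{word} is a product of operators $c_i$, $b_i^{\pm1}$ and $E_k$. These are
the primitives of the calculus in \cite{Lin2}. A state $\psi$ of $n$ qudits is
\textbf{generated} if, for some $m\ge n$ and some word $w$ on $m$ qudits,
$w\Omega_m$ is a nonzero multiple of $\psi\otimes\Omega_{m-n}$. It is
\textbf{braided} if this holds with $m=n$ and a word in the $b_i^{\pm1}$ only. We
need four lemmas to classify these states.

\begin{lemma}\label{project}
Let $\psi$ be a stabilizer state with Lagrangian $L$, and suppose $E_k\psi\neq0$.
Then $E_k\psi$ is a multiple of a stabilizer state with Lagrangian
$L'=(L\cap u_k^\perp)+\spn(u_k)$. If $L$ is admissible, so is $L'$, with a matching
that contains $\{2k-1,2k\}$ and keeps every old pair disjoint from this one.
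\end{lemma}
\begin{proof}
For $x\in u_k^\perp$, $W(x)$ commutes with $E_k$. So $E_k\psi$ is a joint
eigenvector for $L'$. Also $L'^\perp=(L+\spn(u_k))\cap u_k^\perp=L'$, and $z\in L$
implies $z\in L'$. Suppose $\bar L\subseteq L_M$. If $\{2k-1,2k\}\in M$, keep $M$.
Otherwise replace the pairs $\{2k-1,i\}$, $\{2k,j\}$ by $\{2k-1,2k\}$, $\{i,j\}$. Every
$x\in L\cap u_k^\perp$ has $x_i\equiv x_{2k-1}\equiv x_{2k}\equiv x_j \pmod 2$, and
$u_k$ also respects the new matching.
\end{proof}

\begin{lemma}\label{chart}
Let $L$ be a free Lagrangian in a $\Z_N$-module with symplectic basis $d_k,f_k$,
where $\ip{d_j}{f_k}=\delta_{jk}$. For suitable integers $t_k$, the Lagrangian
$\prod_kT_{f_k}^{t_k}L$ has a basis $f_k+\sum_jS_{jk}d_j$ with $S$ symmetric.
\end{lemma}
\begin{proof}
Work modulo a prime $p\mid N$. Choose $t_1,t_2,\ldots\in\{0,1\}$ in turn so that
$\spn(d_j+t_jf_j:j\le k)$ meets $L$ trivially. If both values failed at step $k$,
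then $L$ would contain $d_k+y$ and $d_k+f_k+y'$, with $y,y'$ in the previous span.
These have pairing $1$, which is impossible. Combine the choices for all $p$ by
the Chinese remainder theorem. Since $T_{f_k}^{t_k}(d_k+t_kf_k)=d_k$, the new
Lagrangian meets $\spn(d_k)$ trivially modulo each $p$. So it projects
isomorphically onto $\spn(f_k)$. Isotropy makes $S$ symmetric.
\end{proof}

\begin{lemma}\label{normal}
Any free admissible Lagrangian can be carried to any other by a product of
$O(n^2)$ powers $T_i^t$, with an absolute implied constant.
\end{lemma}
\begin{proof}
For $k<n$ put $d_k=u_1+\dots+u_k$ and $f_k=\alpha_{2k}$. These form a symplectic
basis of $U=z^\perp/\spn(z)$. It suffices to carry a free admissible $L$ to
$L_1=\spn(z,f_1,\dots,f_{n-1})$. As $z$ has order $N$, the quotient $L/\spn(z)$ is a
free Lagrangian of $U$.

If $N$ is even, first use at most $\binom{2n}2$ of the $T_i$ to change the matching
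to $\{2,3\},\{4,5\},\dots,\{2n,1\}$. Then $\bar L=\bar L_1$, and the $T_{f_k}$
preserve this equality. Next apply Lemma~\ref{chart} in $U$. For even $N$ the
resulting matrix $S$ vanishes modulo $2$. So for every $N$ it is twice a symmetric
matrix.

It remains to cancel $S$. Regard vectors $y\in\spn(d_k)$ as columns in the basis
$d_k$. Then $T_y^t$ adds $t\,yy^{\mathsf T}$ to $S$. The vectors $u_1,\dots,u_{n-1}$
are another basis of this span, and
\[
(u_j+2u_k)(u_j+2u_k)^{\mathsf T}
=u_ju_j^{\mathsf T}+2(u_ju_k^{\mathsf T}+u_ku_j^{\mathsf T})+4u_ku_k^{\mathsf T}.
\]
So $S$ is cancelled by one power of each $T_{u_j+2u_k}$, $j<k$, and one power of
each $T_{u_k}=T_{2k-1}$.

The pairings $\ip{\alpha_i}{\alpha_{i+1}}=1$ and $\ip{\alpha_i}{\alpha_j}=0$ for
$|i-j|>1$ give two facts by direct substitution. First,
\[
T_{2l}^{-1}T_{2l-1}T_{2l+1}^{-2}\,\alpha_{2l}=u_l+2u_{l+1},
\]
so any power of $T_{u_l+2u_{l+1}}$ is a product of seven powers of the $T_i$.
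Second, $R_l=T_{2l}T_{2l-1}T_{2l+1}T_{2l}$ exchanges $u_l$ and $u_{l+1}$ and fixes
the other $u_k$.

Reverse the order of $u_1,\dots,u_n$ with $\binom n2$ of the $R_l$, exchanging each
pair once. Just before $u_j$ and $u_k$ are exchanged, $j<k$, the product $h$ of the
earlier exchanges has $hu_j=u_l$ and $hu_k=u_{l+1}$ for some $l$. Insert at this
point a power of $T_{u_l+2u_{l+1}}=hT_{u_j+2u_k}h^{-1}$. Undoing the exchanges at the
end leaves the required product, with $O(n^2)$ factors in all.
\end{proof}

\begin{lemma}\label{lift}
For every admissible $L$ there is a free admissible $L'$ with
$L=(L\cap L')+(L\cap2V)$.
\end{lemma}
\begin{proof}
For odd $N$ we have $2V=V$, and $L'=L_0$ works. By the Chinese remainder theorem we
may therefore assume $N=2^e$. Let $\bar L\subseteq L_M$. Choose $x_1=z,x_2,\dots,x_s\in L$
reducing to a basis of $\bar L$, and extend that basis to one of $L_M$.

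Suppose that the first $j\ge s$ basis vectors have pairwise orthogonal lifts
$x_1,\dots,x_j$. Any lift $x$ of the next one has $\ip{x_i}x=2a_i$ for some $a_i$.
The functionals $\ip{x_i}{\cdot}$ are independent modulo $2$, so some $y$ has
$\ip{x_i}y=a_i$ for all $i\le j$. Take $x_{j+1}=x-2y$. In the end
$L'=\spn(x_1,\dots,x_n)$ is a free admissible Lagrangian with
$\overline{L\cap L'}=\bar L$, which is the claim.
\end{proof}

\begin{theorem}\label{main}
Let $\psi$ be a state of $n$ qudits of any dimension $N$.
\begin{enumerate}
\item[(a)] $\psi$ is generated if and only if it is a stabilizer state whose
Lagrangian $L$ is admissible. At most $2n+1$ ancillas are needed.
\item[(b)] $\psi$ is obtained from $\Omega_n$ by a word without projectors if and
only if, in addition, $L$ is free.
\item[(c)] $\psi$ is braided if and only if, in addition to the conditions in
(a) and (b), $W(z)\psi=\psi$ and $W(x)\psi=\pm\psi$ for every $x\in\Z^{2n}$ whose
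class lies in $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Part (b).} The Lagrangian $L_0$ is free and admissible. A generator $c_i$
leaves the Lagrangian of a state unchanged. A braid $b_i^{\pm1}$ replaces $L$ by
$T_i^{\pm1}L$, which preserves both freeness and admissibility. Conversely,
Lemma~\ref{normal} gives a braided state with any prescribed free admissible
Lagrangian. Monomials then give all other states with that Lagrangian.

\textbf{Part (c).} The two extra conditions hold for $\Omega_n$, by \eqref{weyl}.
Braids preserve them, by Lemma~\ref{conj}. For the converse, Lemma~\ref{normal}
lets us assume $L=L_0$. Then $\psi=\ket a$ with $q^{a_k}=\pm1$ and $\sum_k a_k=0$. For
odd $N$ this forces $a=0$. For even $N$, an even number of the $a_k$ equal $N/2$
and the rest vanish. In that case $\zeta^N=-1$, so
$b_{2k}^N=W(\alpha_{2k})^{N/2}$. This operator adds $N/2$ to both $a_k$ and
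$a_{k+1}$. Hence at most $n-1$ such powers produce $\ket a$ from $\Omega_n$.

\textbf{Necessity in (a).} By the proof of (b) and Lemma~\ref{project},
$\psi\otimes\Omega_{m-n}$ has an admissible Lagrangian $\tilde L$. It contains
$u_{n+1},\dots,u_m$, so $\tilde L=L\oplus\spn(u_{n+1},\dots,u_m)$ with $L\subset V$.
Thus $\psi$ is a stabilizer state with Lagrangian $L$, and $z\in L$. The
projectors $E_{n+1},\dots,E_m$ fix $\psi\otimes\Omega_{m-n}$. By Lemma~\ref{project}
we may therefore choose a matching for $\tilde L$ that contains all ancilla pairs.
Its remaining pairs show that $L$ is admissible.

\textbf{Sufficiency in (a).} Take $L'$ from Lemma~\ref{lift}, and let
$y_1,\dots,y_r$, $r\le2n$, generate $L\cap2V$. Put $m=n+r+1$,
$z'=u_1+\dots+u_m$ and $h_s=v_{n+s}-v_m$ for $1\le s\le r$. The vectors $y_s$, $h_s$,
$z'$ are mutually orthogonal. Hence
\[
gx=x+\sum_{s=1}^r\bigl(\ip{h_s}x\,y_s+\ip{y_s}x\,h_s\bigr)
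\]
is a symplectic map of $\Z_N^{2m}$ that fixes $z'$. For even $N$ it is the identity
modulo $2$, because $y_s\in2V$. So
\[
\tilde L=g\bigl(L'\oplus\spn(u_{n+1},\dots,u_m)\bigr)
\]
is free and admissible. By (b), all of its stabilizer states are generated without
further ancillas. They form a basis, so one of them is not annihilated by
$E_{n+1}\cdots E_{n+r}$. Let $\phi$ be its normalized projection.

The Lagrangian $\tilde L$ contains $z'$ and $L\cap L'$, which $g$ fixes pointwise,
and it contains $gu_{n+s}=u_{n+s}-y_s$. All these vectors are orthogonal to
$u_{n+1},\dots,u_{n+r}$. By Lemma~\ref{project}, the Lagrangian of $\phi$ contains
them, together with $u_{n+1},\dots,u_{n+r}$. It therefore contains every $y_s$, hence
all of $L$, and hence also $u_m$. Comparing orders, it equals
$L\oplus\spn(u_{n+1},\dots,u_m)$. A monomial now carries $\phi$ to
$\psi\otimes\Omega_{m-n}$.
\end{proof}

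For example, when $N=4$ the state $(\ket{0,0}+\ket{2,2})/\sqrt2$ has Lagrangian
$\spn(z)+2z^\perp$. This is admissible but not free, so the state is generated,
but only with a projector.

\subsection{Counting States and Crossings}

Let $B(N,n)$ be the number of braided states. Let $\ell(N,n)$ be the least $\ell$
such that each of them is reached with at most $\ell$ crossings $b_i^{\pm1}$. Put
\[
(N',\kappa)=\begin{cases}(N,\,1),&N\text{ odd},\\
(N/2,\;2^{n-1}(2n-1)!!),&N\text{ even}.\end{cases}
\]
We use one external fact, a consequence of Selberg's theorem
\cite[Chapter 4]{Lub}. Every element of $\SL_2(\Z_m)$ is a word of length
$O(\log m)$ in $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$, with an absolute
implied constant.

\begin{theorem}\label{count}
With $p$ running over the odd primes that divide $N$,
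\[
B(N,n)=\kappa\,(N')^{\binom n2}\prod_{p}\prod_{i=1}^{n-1}(1+p^{-i}).
\]
There is an absolute constant $C$ such that for all $N,n\ge2$,
\[
\frac1{20}\binom n2\log_2N\le\ell(N,n)\le C\,n^2\log_2N .
\]
\end{theorem}
\begin{proof}
\textbf{The count.} By the proof of Theorem~\ref{main}(c), a free admissible
Lagrangian carries one braided state for odd $N$, and $2^{n-1}$ for even $N$. Free
Lagrangians containing $z$ correspond to free Lagrangians of
$U\cong\Z_N^{2n-2}$. We count them one prime power $p^e$ at a time.

Modulo an odd $p$ there are $\prod_{i=1}^{n-1}(p^i+1)$ Lagrangians. Modulo $2$,
admissibility allows only the $(2n-1)!!$ distinct spaces $L_M$. In either case,
choose a symplectic basis $d_k,f_k$ over $\Z_{p^e}$ in which a given reduction is
spanned by the $f_k$. Its free lifts then correspond, as in Lemma~\ref{chart}, to
symmetric matrices of size $n-1$ that are divisible by $p$. There are
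$p^{(e-1)\binom n2}$ of these. Multiplying gives the formula.

\textbf{The upper bound.} By Lemma~\ref{normal} and the proof of
Theorem~\ref{main}(c), $O(n^2)$ powers $b_i^t$ suffice. Choose $j=i\pm1$. The maps
$T_i,T_j$ act as elementary matrices on $\spn(\alpha_i,\alpha_j)$, and trivially on
its orthogonal complement in $\Z^{2n}$. Since $W(x)$ depends only on $x$ modulo
$2N$, Lemma~\ref{conj} shows that a word in $b_i^{\pm1},b_j^{\pm1}$ is determined up
to a phase by its image in $\SL_2(\Z_{2N})$. So $b_i^t$ can be replaced by
$O(\log N)$ crossings.

\textbf{The lower bound.} Write $\ell=\ell(N,n)$. For $N=2$, each crossing changes
$\sum_{\{i,j\}\in M}|i-j|$ by at most $2$. This sum is $n$ for the ground state and
$n^2$ for the matching $\{i,i+n\}$. So $\ell\ge\binom n2$.

Now let $N\ge3$, so that $N'\ge\sqrt N$. The vector $d_k$ lies in $L_0$ but not in
$L_1$, and it is fixed by every $T_i$ with $i\ne2k$. So $\ell\ge n-1$. Since $b_i$
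and $b_j$ commute for $|i-j|>1$, any word of length $s$ can be rearranged so that
its indices satisfy $i_{t+1}\ge i_t-1$: take the lexicographically first
rearrangement. Then $i_t+t$ is nondecreasing, with values at most $2n+s$, which
leaves at most $4^{n+s}$ index sequences. Including signs and summing over
$s\le\ell$ gives $B(N,n)\le4^n8^{\ell+1}$. Therefore
\[
\tfrac12\tbinom n2\log_2N\le\log_2B(N,n)\le3\ell+2n+3\le10\ell .\qedhere
\]
\end{proof}

\subsection{Entanglement}

Two states are \textbf{LU equivalent} if a tensor product of one-qudit unitaries
relates them. They are \textbf{LC equivalent} if these unitaries can be chosen to
permute the monomials up to phases. A \textbf{local map} is an element of
$\SL_2(\Z_N)^n$, acting on the planes $\spn(u_k,v_k)$. Local maps are generated by
the $T_{u_k}$ and $T_{v_k}$, which come from the one-qudit unitaries $G_{u_k}$ and
$G_{v_k}$. Monomials are also tensor products. So two stabilizer states are LC
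equivalent exactly when a local map relates their Lagrangians.

A symmetric matrix $A$ over $\Z_N$ with zero diagonal defines the weighted
\textbf{graph state}
\[
\ket A=N^{-n/2}\sum_aq^{\sum_{j<k}A_{jk}a_ja_k}\ket a,
\]
whose Lagrangian $L_A$ has basis $v_k+\sum_jA_{jk}u_j$.

For a matching $M$, form a $4$-regular multigraph $F_M$ on $\{1,\dots,n\}$ as
follows. Take the cycle $1,2,\dots,n$, and add an edge from $\lceil i/2\rceil$ to
$\lceil j/2\rceil$ for each $\{i,j\}\in M$, allowing loops. An Euler tour visits
every vertex twice. Its \textbf{interlacement graph} joins $j$ and $k$ when their
visits alternate. Let $\mathcal H_n$ be the set of interlacement graphs of Euler
tours of all the $F_M$. Its members are circle graphs, that is, intersection
graphs of chords of a circle. The next lemma identifies $L_M$ with one of
Bouchet's graphic isotropic systems \cite{Bouchet}, and its second half is his
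argument.

\begin{lemma}\label{euler}
Let $A$ be the adjacency matrix of a simple graph. Over $\F_2$, a local map carries
$L_A$ to some $L_M$ if and only if the graph lies in $\mathcal H_n$.
\end{lemma}
\begin{proof}
For $x\in L_M$ put $s_k=x_1+\dots+x_{2k}$, so that $s_0=s_n=0$. Give the edge of the
pair $\{i,j\}$ the value $x_i$, and the cycle edge from $k$ to $k+1$ the value $s_k$.
The four half-edges at $k$ then carry $(s_{k-1},x_{2k-1},x_{2k},s_k)$, which has even
weight. This identifies $L_M$ with the space of even-degree subgraphs of $F_M$,
modulo complementation.

The component of $x$ in the $k$th plane is determined by
\[
\ip{u_k}x=x_{2k-1}+x_{2k},\qquad \ip{v_k}x=x_{2k}+s_{k-1}.
\]
These functionals identify the plane with the even-weight vectors on the four
half-edges, modulo $(1,1,1,1)$. Its three nonzero elements are the three ways of
splitting the half-edges into two pairs.

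A local map $g$ thus selects a splitting $\tau_k=g^{-1}u_k$ at each vertex, and all
selections occur. The splittings divide $F_M$ into closed trails. A subgraph has
component $0$ or $\tau_k$ at every $k$ exactly when it is a union of these trails.
So $gL_M$ meets $\spn(u_k)$ trivially, that is, has a basis $v_k+\sum_jS_{jk}u_j$,
exactly when the splittings form an Euler tour.

In that case, consider the part of the tour between the two visits to $k$. Its
component at $k$ is neither $0$ nor $\tau_k$. Its component at $j\ne k$ is $\tau_j$ if
it passes through $j$ exactly once, and $0$ otherwise. Hence the off-diagonal part
of $S$ is the adjacency matrix of the interlacement graph. The diagonal can be
cleared by the $T_{u_k}$, which do not change the splittings.
\end{proof}

\begin{theorem}\label{ent}
\begin{enumerate}
\item[(a)] Every braided state is LC equivalent to a graph state.
\item[(b)] For odd $N$, every graph state is LC equivalent to a braided state. For
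even $N$, the state $\ket A$ is LC equivalent to a braided state if and only if its
edges of odd weight form a graph in $\mathcal H_n$.
\item[(c)] The number $K(N,n)$ of LU classes of braided states satisfies
\[
\log K(N,n)=\binom n2\log N'+O_N(n\log n)\qquad(N\ge3),
\]
while $\log K(2,n)=n\log n+O(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Part (a).} Apply Lemma~\ref{chart} to the basis $u_k,v_k$, and clear the
diagonal of $S$ with powers of the $T_{u_k}$.

\textbf{Part (b).} For even $N$, necessity follows by reducing modulo $2$ and
applying Lemma~\ref{euler}. For sufficiency, consider
\[
y=\sum_k\lambda_k\Bigl(v_k+\sum_jA_{jk}u_j\Bigr)\in L_A,
\]
with every $\lambda_k\equiv1$ modulo each odd prime dividing $N$. If $N$ is even,
Lemma~\ref{euler} provides a binary local map $\gamma$ with $\gamma\bar L_A=L_M$. We
then also choose the parities of the $\lambda_k$ so that $\gamma\bar y=\bar z$.

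The component $y_k$ of $y$ in the $k$th plane is now nonzero modulo every prime
dividing $N$. So some $g_k\in\SL_2(\Z_N)$ sends $y_k$ to $u_k$. For even $N$, both
$\bar g_k$ and $\gamma_k$ send $\bar y_k$ to $\bar u_k$. The stabilizer of $\bar u_k$
in $\SL_2(\F_2)$ is $\{1,T_{u_k}\}$. Replacing $g_k$ by $T_{u_k}g_k$ if necessary, we
may assume $\bar g_k=\gamma_k$. For $g=(g_k)$, the Lagrangian $gL_A$ is then free and
admissible. By Lemma~\ref{normal} it belongs to a braided state.

\textbf{Part (c).} Theorem~\ref{count} gives
$\log B(N,n)=\binom n2\log N'+O_N(n\log n)$. So we must bound the number of
stabilizer states in one LU class.

The density matrix of a stabilizer state with Lagrangian $L$ is $N^{-n}$ times a
sum of the $W(x)$, $x\in L$, with coefficients of modulus one. Hence states with
Lagrangians $L\neq L'$ have squared overlap at most $|L\cap L'|/N^n\le1/2$. Distinct
states with the same Lagrangian are orthogonal. So distinct stabilizer states are
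at distance at least $\sqrt{2-\sqrt2}>2/3$, whatever their phases.

By the usual volume argument, $U(N)$ is covered by $(6n+1)^{2N^2}$ operator-norm
balls of radius $1/(3n)$. Two product unitaries whose corresponding factors lie in
the same balls differ in norm by at most $2/3$. Thus an LU class contains at most
$(6n+1)^{2N^2n}$ stabilizer states, which proves the first formula.

For $N=2$, parts (a) and (b) show that braided states are LC equivalent to circle
graph states. Hahn, McCarty, Poulsen Nautrup and Claudet \cite{HMPC} proved that a
qubit stabilizer state that is LU equivalent to a circle graph state is LC
equivalent to it. An LC class has at most $24^n$ members, and
$B(2,n)=2^{n-1}(2n-1)!!$. The second formula follows.
\end{proof}

\subsection{Encoded Gates}

Following \cite{HL}, let $n=2m$ and divide the generators into $m$ blocks of four.
Put $z_j=u_{2j-1}+u_{2j}$ and $D=\spn(z_1,\dots,z_m)$. The code space is the joint
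fixed space of the $W(z_j)$. We have $D^\perp/D=Q_1\oplus\dots\oplus Q_m$, where $Q_j$
has symplectic basis $\alpha_{4j-3},\alpha_{4j-2}$. The two corresponding monomials
are the Pauli generators of the $j$th encoded qudit. So an encoded Clifford gate
$\mathcal U$ has a matrix in $\Sp_{2m}(\Z_N)$. A word $w$, with $r\ge0$ ancillas,
\textbf{implements} $\mathcal U$ if
$w(\phi\otimes\Omega_r)=\lambda\,(\mathcal U\phi)\otimes\Omega_r$ for all code vectors
$\phi$ and a fixed $\lambda\ne0$.

We use two classical facts. The map $\Sp_{2m}(\Z)\to\Sp_{2m}(\Z_N)$ is onto
\cite[Chapter VII]{Newman}. The kernel of $\Sp_{2m}(\Z)\to\Sp_{2m}(\F_2)$ is
generated by the $T_y^2$ and $T_{y+y'}^2$, where $y\neq y'$ run through a symplectic
basis \cite[Proposition A.3]{Mumford}.

\begin{theorem}\label{gates}
For even $N$ and $g\in\Sp_{2m}(\Z_N)$, the following are equivalent.
\begin{enumerate}
\item[(i)] A braid implements a Clifford gate with matrix $g$.
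\item[(ii)] A word, with any number of ancillas, implements such a gate.
\item[(iii)] $\bar g$ permutes the planes $\bar Q_1,\dots,\bar Q_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii).

Assume (ii). Call a Lagrangian of $\bigoplus\bar Q_j$ \emph{split} if it is a sum of
one line from each plane. A split Lagrangian is spanned by vectors $\bar y_j$ with
$y_j\in\{\alpha_{4j-3},\alpha_{4j-2},\alpha_{4j-3}+\alpha_{4j-2}\}$. The Lagrangian
$D+\spn(y_j)$ is free and admissible, so a code state $\phi$ with this Lagrangian is
generated. Then $\mathcal U\phi$ is generated too, and its Lagrangian is free. By
Theorem~\ref{main}, that Lagrangian reduces to some $L_M$. Since $L_M$ contains every
$\bar z_j$, each pair of $M$ lies within one block. Hence $\bar g$ takes split
Lagrangians to split Lagrangians.

A nonzero vector lies in a single plane exactly when it spans the intersection of
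two split Lagrangians. So $\bar g$ preserves the set of such vectors. Two distinct
nonzero vectors of one plane have pairing $1$, so their images lie in a common
plane. This proves (iii).

Assume (iii). By Lemma~\ref{conj}, a braid preserves the code space if its integer
matrix permutes the vectors $\pm z_j$. We use three kinds of such braids.

First, $T_{4j-3}$ and $T_{4j-2}$ generate $\SL_2(\Z_N)$ on $Q_j$. Second, the half
twist of two adjacent blocks exchanges their planes. Indeed, for the first two
blocks it conjugates $T_i$ to $T_{8-i}$, and so sends $\alpha_i$ to
$\pm\alpha_{8-i}$, for $i\le7$. The signs alternate because the form is preserved,
so $z_1\mapsto\pm z_2$ and $z_2\mapsto\pm z_1$. These two kinds of braids realize
every $\bar g$ allowed by (iii).

Third, let $y=u_{2j-1}$ and $y'=u_{2l-1}$ with $j<l$. By the proof of
Lemma~\ref{normal}, a braid realizes
\[
T_{y+2y'}\,T_y\,T_{y'}^{-2}=T_{y+y'}^2 .
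\]
Conjugation by braids of the first kind gives $T_{y+y'}^2$ for any basis vectors in
different planes. The remaining generators in Mumford's list act within one plane.
By the two classical facts, braids therefore realize every matrix that is the
identity modulo $2$. This proves (i).
\end{proof}

The controlled-$X$ gate violates (iii). So for even $N$ it cannot be implemented,
even with ancillas and postselection. The available matrices form a subgroup of
index $|\Sp_{2m}(\F_2)|/(6^mm!)$, which is $10$ for two encoded qudits. The
obstruction applies to all $2N$ braid representations in \cite{HL}. With
$\zeta=-e^{\pi i/N}$, their generators are, up to phases, $b_i^{\pm1}$ times powers
of $W(\alpha_i)$, and so they are words.

\subsection{Discussion}

The theorem of \cite{Lin1} shows that the axioms are consistent. Lemma~\ref{unique}
and Theorem~\ref{main} show that they also fix the set of states which the
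operations can reach, and they say what this set is. There are only two
obstructions to generating a stabilizer state. One is conservation of charge. The
other is the pairing of the operators $c_i^{N/2}$, which is the Majorana pairing of
\cite{Bravyi} persisting in every even dimension. At leading order, it reduces the
number of entanglement classes from $N^{n^2/2}$ to $(N/2)^{n^2/2}$. This is why
$N=2$ is the only dimension in which the logarithm of that number grows more slowly
than $n^2$.

Theorem~\ref{ent} supplies graph states representing exactly the LU classes of
braided states, but its membership test concerns LC equivalence. For $N=2$ the
test also decides LU equivalence to a braided state, by \cite{HMPC}. For even $N>2$
we do not know whether it does. We also do not give a procedure for deciding when
two weighted graph states are LU equivalent, and we have not minimized the number
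of ancillas in Theorem~\ref{main}.

\section{Acknowledgments}

Besides the results quoted above, this article borrows several ideas. The
symplectic description of these braids goes back to Goldschmidt and Jones
\cite{GJ}, and the use of Lagrangians for tangles to the work reported in
\cite{Prz}. Lemma~\ref{chart} is the standard reduction to graph form, which over
$\F_2$ is found in \cite{Bouchet}. Harrison, Iyer, Parekh, Thompson and Zhao
\cite{HIPTZ} related circle graph states to Majorana matchings, in an encoding with
four operators per qubit. Counting braid words modulo distant commutation follows
Vershik, Nechaev and Bikbov \cite{VNB}.

\end{document}
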